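\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.2cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\pc}{{\rm pc}}
\newcommand{\la}{{\rm la}}

\title{Out-branchings with Few Leaves, Path Covers\\ and Linear Arboricity of Regular Digraphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent We prove that the vertices of every $d$-regular digraph of order $n$ can be covered by at most $2n/(d+2)$ disjoint directed paths, and that every connected $d$-regular digraph has an out-branching with at most $7n/(d+1)$ leaves. Both bounds are best possible up to a constant factor. The first establishes the directed form of a conjecture of Feige and Fuchs; the best earlier bound for digraphs was $O((n\log d)/d)$. More generally, every digraph with $m$ arcs and all in- and out-degrees at most $\Delta$ has a linear forest with at least $m/(\Delta+2)$ arcs. We also show that the arcs of such a digraph can be partitioned into $\Delta+O(\log n)$ linear forests. This proves the directed linear arboricity conjecture up to an additive logarithmic term, where earlier error terms were at least $\sqrt{\Delta}$. The known undirected counterparts of the path cover and arboricity bounds, which were proved by reversing paths, follow as special cases.
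\end{abstract}

\section{Introduction}\label{introsec}

An {\em out-branching} of a digraph $D$ is an oriented spanning tree of $D$ in which every vertex other than the {\em root} has in-degree one. Its {\em leaves} are its vertices of out-degree zero. If $D$ has an out-branching, then $\ell_{\min}(D)$ denotes the least number of leaves in one. A {\em linear forest} of $D$ is a spanning subdigraph whose components are directed paths, and $\pc(D)$ is the least number of paths in a linear forest of $D$. The {\em linear arboricity} $\la(D)$ is the least number of linear forests that together contain all arcs of $D$. A digraph is {\em $d$-regular} if all its in-degrees and out-degrees equal $d$.

Gutin, Razgon and Kim \cite{GRK} showed that $\ell_{\min}(D)$ can be computed in polynomial time for acyclic digraphs, and that the questions $\ell_{\min}(D)\le n-k$ and $\pc(D)\le n-k$ are fixed-parameter tractable in general; see \cite{Cohen} for a single-exponential algorithm. The acyclic case reduces to bipartite matching, since there any set of arcs with distinct tails and distinct heads forms a linear forest. In an arbitrary digraph such a set may contain cycles, and the difficulty of both problems lies in the cost of avoiding them. Here we show that this cost is small whenever the matching problem has a fractional solution with small values.

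Regular digraphs are the natural test case. They have cycle factors, so the matching problem gives no obstruction at all. The classical upper bounds of Gallai and Milgram \cite{GM} on $\pc(D)$ and of Las Vergnas \cite{LV} on $\ell_{\min}(D)$ equal the independence number, which can be $n/2$. On the other hand, disjoint copies of the complete digraph on $d+1$ vertices need $n/(d+1)$ paths. Magnant and Martin \cite{MM} conjectured that $n/(d+1)$ paths suffice for every undirected $d$-regular graph. Feige, Ravi and Singh \cite{FRS} obtained the bound $O(n/\sqrt d)$, and Feige and Fuchs \cite{FF} put forward the weaker conjecture that $O(n/d)$ paths suffice. The latter was proved by Christoph, Dragani\'c, Gir\~ao, Hurley, Michel and M\"uyesser \cite{CLA}, with the bound $2n/(d+1)$. For digraphs, the same authors \cite{CCF} showed that a random cycle factor has $O((n\log d)/d)$ cycles in expectation. To our knowledge this is the best earlier bound on $\pc(D)$ for all regular digraphs. Sharp results are known when $d$ is linear in $n$ and $n$ is large \cite{GL,LPY}.

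These questions are closely tied to the linear arboricity conjecture \cite{AEH}, which says that $\lceil(\Delta+1)/2\rceil$ linear forests cover the edges of any graph of maximum degree $\Delta$. Its directed version, due to Nakayama and P\'eroche \cite{NP}, says that $\la(D)=d+1$ for $d$-regular $D$; the complete digraphs on three and five vertices have to be excepted \cite{HLBS}. Alon \cite{Alon} proved the asymptotic form of these conjectures, and the error term for digraphs was brought down to $O(d^{3/4}\log^{1/2}d)$ in \cite{AS}. Lang and Postle \cite{LP} obtained the error term $O(\sqrt d\log^4 d)$ for graphs, and Shi and Chen \cite{SC} extended it to digraphs. For graphs, the error term $O(\log n)$ was proved in \cite{CLA}.

We prove the following results.
\begin{enumerate}
\item[(a)] If $D$ has $m$ arcs and all its in- and out-degrees are at most $\Delta$, then $D$ has a linear forest with at least $m/(\Delta+2)$ arcs. In particular, $\pc(D)\le 2n/(d+2)$ for $d$-regular $D$. Both statements come from a rounding theorem for fractional matchings in arbitrary digraphs (Section \ref{pcsec}).
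\item[(b)] If $D$ is connected and $d$-regular, then $\ell_{\min}(D)\le 7n/(d+1)$, and the root may be prescribed. The order $n/d$ cannot be improved (Section \ref{lobsec}).
\item[(c)] If all in- and out-degrees of $D$ are at most $\Delta$, then $\la(D)\le\Delta+O(\log n)$ (Section \ref{lasec}).
\end{enumerate}
Section \ref{relsec} gives consequences for spanning strong subdigraphs and for undirected graphs. We do not reach the constant conjectured by Magnant and Martin, and our proofs do not yield polynomial time algorithms. These points are taken up in Section \ref{ressec}.

The closest earlier work is \cite{CLA}, and two ideas come from there. One is to move the ends of many paths at once, fixing some of them so as to control the set of vertices that the others can reach. The other is to bound the linear arboricity by repeatedly sampling a linear forest in which each vertex is rarely an end. The argument of \cite{CLA} is built on P\'osa rotations, which turn an edge from the end of a path back into that path into a new end by reversing a subpath. In a digraph such a backward arc only closes a cycle. Our main contribution, in Section \ref{shiftsec}, is a way to pay for backward arcs without using them. Most are charged to parts of the forest that never change. We show that each remaining one forces either a shortage of arcs into a specific vertex, or a large loss of reachable vertices when one end is fixed.

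Digraphs are finite and have no loops or parallel arcs, but may have cycles of length two. We write $V$ and $A$ for the vertex and arc sets of $D$, and $n=|V|$, $m=|A|$. A path may consist of one vertex. The first and last vertices of the paths of a linear forest are its {\em initial} and {\em terminal} vertices. In a regular digraph as many arcs enter any set of vertices as leave it, so a connected regular digraph is strongly connected. Other terminology follows \cite{BG}.

\section{Shifts and Closed Classes}\label{shiftsec}

Let $F$ be a linear forest of $D$, let $u$ be a terminal vertex of $F$, and let $uv\in A$. The arc $uv$ is {\em backward} if $v$ lies on the path of $F$ that ends at $u$. It is {\em joining} if $v$ is the initial vertex of another path; then $F+uv$ is a linear forest with fewer paths. In the remaining case $v$ lies on another path and has a predecessor $z$ there, and
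$$F'=F+uv-zv$$
is a linear forest. We say that $F'$ is obtained by a {\em shift at $v$}. This is the exchange familiar from the proof of the Gallai--Milgram theorem. It keeps the set of initial vertices and replaces the terminal vertex $u$ by $z$. The arc $zv$ gives a shift from $F'$ back to $F$.

\begin{definition}
Let $X\subseteq V$. The shift above is an {\em $X$-shift} if $u,z\in X$. The {\em $X$-class} of $F$ is the set of linear forests obtainable from $F$ by sequences of $X$-shifts. An $X$-class is {\em closed} if, for every member and every terminal vertex $u\in X$ of that member, each arc of $D$ leaving $u$ is backward or gives an $X$-shift.
\end{definition}

Let $\mathcal C$ be an $X$-class. All its members have the same number $q$ of terminal vertices in $X$. Let $R$ be the set of vertices of $X$ that are terminal in at least one member. Let $H$ be the set of vertices at which some member admits an $X$-shift. An arc is {\em fixed} if it belongs to every member of $\mathcal C$. The fixed arcs form a linear forest, whose paths we call {\em segments}. No fixed arc leaves a vertex $u\in R$, so $u$ is the last vertex of a segment. We denote the vertex set of that segment by $S(u)$ and put
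$$W=\bigcup_{u\in R}S(u).$$
This is a disjoint union.

\begin{lemma}\label{basic}
Let $F\in\mathcal C$.
\begin{enumerate}
\item[(i)] For an arc $zv$ of $F$, the following are equivalent: $zv$ is not fixed; $z\in R$; $v\in H$.
\item[(ii)] $|R|=|H|+q$.
\item[(iii)] $W$ is the set of vertices from which $F$ has a path to $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $zv$ is not fixed, then some $X$-shift between members of $\mathcal C$ deletes it, so $z\in R$ and $v\in H$. If $zv$ is fixed, then $z$ is never terminal and no shift at $v$ occurs. This proves (i).

The vertices of $H$ are not initial in any member. Hence, by (i), $F$ has exactly $|H|$ arcs that are not fixed. Counting these arcs by their tails gives $|R|-q$, and (ii) follows. Finally, by (i) the segments are obtained from $F$ by deleting the arcs with tail in $R$, which gives (iii).
\end{proof}

Suppose that $u\in X$ is terminal in $F\in\mathcal C$, and let $\mathcal C'$ be the $(X\setminus\{u\})$-class of $F$. We say that $\mathcal C'$ is obtained by {\em freezing $u$ in $F$}, and we write $q',R',W'$ for the objects associated with it.

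\begin{lemma}\label{freeze}
We have $\mathcal C'\subseteq\mathcal C$, $q'=q-1$, $R'\subseteq R\setminus\{u\}$ and $W'\subseteq W$. The vertex $u$ is terminal in every member of $\mathcal C'$. If $\mathcal C$ is closed, then so is $\mathcal C'$.
\end{lemma}

\begin{proof}
Every $(X\setminus\{u\})$-shift is an $X$-shift that leaves $u$ terminal. This gives all assertions of the first two sentences except $W'\subseteq W$, which follows from Lemma \ref{basic}(iii) applied to $F$.

Suppose that $\mathcal C$ is closed, and let $y\in X\setminus\{u\}$ be terminal in a member of $\mathcal C'$. If an arc $yv$ is not backward, then $v$ has a predecessor $z\in X$ in that member. As $u$ is terminal, $z\ne u$. Thus $yv$ gives an $(X\setminus\{u\})$-shift.
\end{proof}

For $u\in R$, let $B(u)$ be the set of out-neighbors of $u$ in $D$ that lie outside $H\cup S(u)$. In a closed class, the arcs from $u$ to $B(u)$ are backward whenever $u$ is terminal, although they reach beyond the segment of $u$. The next lemma shows that this has strong consequences.

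\begin{lemma}\label{rigid}
Let $\mathcal C$ be closed, let $u\in R$ satisfy $B(u)\neq\emptyset$, and let $w$ be the first vertex of the segment ending at $u$. Let $\mathcal C'$ be obtained by freezing $u$ in any member $F$ in which $u$ is terminal. Then
\begin{enumerate}
\item[(i)] $w\in H$;
\item[(ii)] $B(u)\cup S(u)\subseteq W\setminus W'$;
\item[(iii)] $D$ has no arc from $R'$ to $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Since $\mathcal C$ is closed and $B(u)\cap H=\emptyset$, we have the following property.
\begin{quote}
$(*)$ In every member of $\mathcal C$ in which $u$ is terminal, the path ending at $u$ contains $B(u)$.
\end{quote}
Let $v$ be the first vertex of $B(u)$ on the path of $F$ ending at $u$, and let $Q$ be the subpath from $v$ to $u$. As $v\notin S(u)$, the path $Q$ contains $B(u)\cup S(u)$, and $w\ne v$. The arc of $Q$ entering $w$ is not fixed in $\mathcal C$, so $w\in H$ by Lemma \ref{basic}(i).

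We claim that every arc of $Q$ is fixed in $\mathcal C'$. Otherwise there is a member of $\mathcal C'$ that contains $Q$ and admits an $(X\setminus\{u\})$-shift at a vertex $t\neq v$ of $Q$. This shift attaches the part of $Q$ from $t$ to $u$ to the end of another path. In the resulting member of $\mathcal C$, the vertex $u$ is terminal and its path avoids $v$. This contradicts $(*)$ and proves the claim.

Hence $Q$ lies in a segment of $\mathcal C'$. That segment ends at $u$, because $u$ is terminal, and $u\notin R'$. So $Q$ avoids $W'$. By Lemma \ref{basic}(iii), $Q$ lies in $W$, and (ii) follows.

Suppose that $yw\in A$ with $y\in R'$, and take a member of $\mathcal C'$ in which $y$ is terminal. There $w$ lies on the path ending at $u\ne y$, so $yw$ is not backward. Since $\mathcal C'$ is closed, $yw$ gives an $(X\setminus\{u\})$-shift. It deletes the arc of $Q$ entering $w$, contrary to the claim.
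\end{proof}

For a function $x$ on $A$ and sets $U,U'\subseteq V$, let $x(U,U')$ be the sum of $x$ over the arcs with tail in $U$ and head in $U'$. We omit braces around single vertices. For $\delta>0$, a {\em fractional $\delta$-matching} of $D$ is a function $x:A\to[0,\delta]$ such that $x(v,V)\le1$ and $x(V,v)\le 1$ for every vertex $v$. Its {\em value} is $x(V,V)$, and its {\em slack} on a set $X$ is $s(X)=|X|-x(X,V)$. The slack is nonnegative and does not increase on passing to a subset.

\begin{lemma}[Counting Lemma]\label{count}
Let $x$ be a fractional $\delta$-matching of $D$, and let $\mathcal C$ be a closed $X$-class. Let $Y$ be a set containing $X$ and all out-neighbors of the vertices of $R$. Then
\begin{equation}\label{main}
(1+2\delta)\,q\;\le\; s(X)+\delta\,\big(|R|+|W\cap Y|\big).
\end{equation}
In particular, $(1+2\delta)q\le s(X)+\delta(|X|+|Y|)$.
\end{lemma}

\begin{proof}
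We use induction on $q$. The case $q=0$ is trivial. For a class $\mathcal C'$ obtained from $\mathcal C$ by freezing one vertex, define its {\em drop} to be
$$|R\setminus R'|+|(W\setminus W')\cap Y|.$$
By Lemma \ref{freeze}, the induction hypothesis applies to $\mathcal C'$ with the same set $Y$. If the drop is at least $2+1/\delta$, then (\ref{main}) for $\mathcal C'$ implies (\ref{main}) for $\mathcal C$. We may therefore assume that every drop is less than $2+1/\delta$.

Consider $u\in R$ with $B(u)\ne\emptyset$, and take $w$ and $\mathcal C'$ as in Lemma \ref{rigid}. We show that
\begin{equation}\label{local}
x(R,w)+x(u,B(u))\le 1.
\end{equation}
All in-neighbors of $w$ in $R$ lie in $R\setminus R'$. Also $B(u)\cup\{u,w\}\subseteq (W\setminus W')\cap Y$; here $w\in Y$ because every vertex of $H$ is an out-neighbor of a vertex of $R$. If $w\ne u$, it follows that
$$x(R,w)\le\delta|R\setminus R'|\quad\mbox{and}\quad |B(u)|\le |(W\setminus W')\cap Y|-2.$$
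If $w=u$, then $u\in R\setminus R'$ is not an in-neighbor of $w$, and so
$$x(R,w)\le\delta(|R\setminus R'|-1)\quad\mbox{and}\quad |B(u)|\le |(W\setminus W')\cap Y|-1.$$
Since $x(u,B(u))\le\delta|B(u)|$, the bound on the drop gives (\ref{local}) in both cases.

Distinct vertices $u$ give distinct vertices $w\in H$, and every other $v\in H$ satisfies $x(R,v)\le 1$. Summing, we obtain
$$x(R,H)+\sum_{u\in R}x(u,B(u))\le |H|.$$
Any arc leaving a vertex $u\in R$ that is not counted on the left has its head in $(S(u)\cap Y)\setminus\{u\}$. The segments are disjoint and $R\subseteq Y$, so there are at most $|W\cap Y|-|R|$ such arcs altogether. Therefore
$$|R|-s(X)\le x(R,V)\le |H|+\delta\big(|W\cap Y|-|R|\big).$$
By Lemma \ref{basic}(ii), this says that $q\le s(X)+\delta(|W\cap Y|-|R|)$. Adding the inequality $2\delta q\le 2\delta|R|$ gives (\ref{main}).
\end{proof}

\section{Minimum Path Covers}\label{pcsec}

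The Counting Lemma gives the following rounding theorem, which holds for every digraph.

\begin{theorem}\label{rounding}
If $D$ has a fractional $\delta$-matching of value $\varphi$, then $D$ has a linear forest with at least $\varphi/(1+2\delta)$ arcs.
\end{theorem}

\begin{proof}
Let $F$ be a linear forest with $p=\pc(D)$ paths. Every member of the $V$-class of $F$ has $p$ paths, so no member has a joining arc. Hence this class is closed. Lemma \ref{count} with $X=Y=V$ gives
$$(1+2\delta)p\le (n-\varphi)+2\delta n.$$
Thus $(1+2\delta)(n-p)\ge\varphi$, and $F$ has $n-p$ arcs.
\end{proof}

\begin{theorem}\label{pcthm}
If all in- and out-degrees of $D$ are at most $\Delta$, then $D$ has a linear forest with at least $m/(\Delta+2)$ arcs. In particular, every $d$-regular digraph $D$ satisfies
$$\pc(D)\le\frac{2n}{d+2}.$$
\end{theorem}

\begin{proof}
We may assume that $\Delta\ge1$. The constant function $1/\Delta$ is a fractional $(1/\Delta)$-matching of value $m/\Delta$, so Theorem \ref{rounding} gives the first statement. For the second, $\pc(D)\le n-dn/(d+2)$.
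\end{proof}

Disjoint unions of complete digraphs show that $\Delta+2$ cannot be replaced by any number less than $\Delta+1$.

\section{Out-branchings of Regular Digraphs}\label{lobsec}

In general, a linear forest with few paths need not be close to any out-branching. We show that in a connected regular digraph it always is. The tool is the following theorem of Fulkerson. An arc {\em enters} a set if its head is in the set and its tail is not. A family of sets is {\em laminar} if any two members are disjoint or nested.

\begin{theorem}[\cite{Fulkerson}]\label{fulk}
Let $D$ have an out-branching rooted at $r$, and let $c$ assign nonnegative integer costs to the arcs. The minimum cost of an out-branching rooted at $r$ equals the maximum size of a family of nonempty subsets of $V\setminus\{r\}$, repetitions allowed, such that each arc $a$ enters at most $c(a)$ members.
\end{theorem}

The family may be taken to be laminar. Indeed, replacing two intersecting sets, neither containing the other, by their union and intersection does not increase the number of members entered by any arc, and it increases the sum of the squares of the sizes.

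\begin{lemma}\label{extend}
Let $D$ be a connected $d$-regular digraph with $d\ge1$, let $r\in V$, and let $F$ be a linear forest of $D$ with $p$ paths. Then $D$ has an out-branching rooted at $r$ with at most $p+5n/(d+1)-2$ arcs outside $F$.
\end{lemma}

\begin{proof}
Give cost $0$ to the arcs of $F$ and cost $1$ to all other arcs, and take a maximum laminar family as in Theorem \ref{fulk}. We have to bound its size. No arc of $F$ enters a member, and no arc of $D$ enters two members. Since $D$ is strongly connected, every member is entered by some arc. In particular, the members are distinct.

First consider the members with at most $d$ vertices. Every vertex of such a member has an in-neighbor outside it, so it contains no other member. These members are therefore pairwise disjoint. Each contains an initial vertex of $F$, as no arc of $F$ enters it. Hence there are at most $p$ of them.

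Let $\mathcal L$ consist of the members with at least $d+1$ vertices. It remains to prove that $|\mathcal L|\le 5n/(d+1)-2$. As $n\ge d+1$, we may assume that $\mathcal L\neq\emptyset$. Regard $\mathcal L$ as a rooted forest under inclusion. For $S\in\mathcal L$, let $\tau(S)$ be the set of vertices of $S$ that lie in no child of $S$. The sets $\tau(S)$ are pairwise disjoint. Every arc entering $S$ has its head in $\tau(S)$, and so $\tau(S)\ne\emptyset$.

Let $k$ be the number of minimal members of $\mathcal L$. Together they have at least $k(d+1)$ vertices. Call $S\in\mathcal L$ {\em ordinary} if it has exactly one child $S^-$ and is the only child of a parent $S^+$. If $b$ members have two or more children, then $b\le k-1$, and exactly $k+b$ members are roots or have a sibling. So at most $2(k+b)\le4k-2$ members are not ordinary.

Let $S$ be ordinary. An arc entering $S$ does not enter $S^+$, so its tail lies in $S^+\setminus S=\tau(S^+)$. Thus at most $|\tau(S)|\,|\tau(S^+)|$ arcs enter $S$. On the other hand, the out-neighbors inside $S$ of a vertex of $\tau(S)$ lie in $\tau(S)\cup\tau(S^-)$. Thus at least
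$$|\tau(S)|\,\big(d+1-|\tau(S)|-|\tau(S^-)|\big)$$
arcs leave $S$. As many arcs enter $S$ as leave it, and hence
$$|\tau(S^-)|+|\tau(S)|+|\tau(S^+)|\ge d+1.$$
Sum this over all ordinary $S$. Each set $\tau(\cdot)$ is counted at most three times, and that of a minimal member at most once. Hence there are at most $3n/(d+1)-2k$ ordinary members. Altogether
$$|\mathcal L|\le \frac{3n}{d+1}+2k-2\le\frac{5n}{d+1}-2,$$
as required.
\end{proof}

\begin{theorem}\label{lobthm}
Every vertex of a connected $d$-regular digraph $D$ with $d\ge1$ is the root of an out-branching with at most $7n/(d+1)$ leaves.
\end{theorem}

\begin{proof}
Take $F$ from Theorem \ref{pcthm}, and let $T$ be given by Lemma \ref{extend}. If $T$ has $\lambda$ arcs outside $F$, then it has $n-1-\lambda$ arcs in $F$. Their tails are distinct and are not leaves of $T$. So $T$ has at most $\lambda+1\le 2n/(d+2)+5n/(d+1)$ leaves.
\end{proof}

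To see that the order $n/d$ is right, we use a gadget that is also needed in the next section. To add a {\em link} from $u$ to $v$, where possibly $u=v$, take a new complete digraph on $d+1$ vertices, delete one of its arcs $ab$, and add the arcs $ub$ and $av$. All new vertices have in-degree and out-degree $d$. The out-degree of $u$ and the in-degree of $v$ grow by one.

\begin{proposition}\label{lower}
For all $d,k\ge2$ there is a connected $d$-regular digraph $D$ of order $n=kd^2$ with $\ell_{\min}(D)\ge (d-1)n/d^2-1$.
\end{proposition}

\begin{proof}
Start with a directed cycle of length $k$, and add $d-1$ links from each of its vertices $h$ to itself. The result is $d$-regular of order $k+k(d-1)(d+1)=kd^2$. Consider an out-branching and a link at $h$ whose new vertices do not include the root. These vertices are all descendants of $h$, and the only arc leaving them goes to $h$. So one of them is a leaf. There are at least $k(d-1)-1$ such links.
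\end{proof}

\section{Linear Arboricity of Digraphs}\label{lasec}

To decompose a digraph, we need linear forests whose ends are spread evenly over the vertices. For a linear forest $F$ and $X\subseteq V$, let $e_F(X)$ be the number of initial vertices in $X$ plus the number of terminal vertices in $X$. In particular, $e_F(v)\in\{0,1,2\}$ for a vertex $v$. In the next three statements, $D$ is $d$-regular with $d\ge1$.

\begin{lemma}\label{push}
If $e_F(X)>8|X|/(d+2)$, then there is a linear forest $F'$ such that $e_{F'}(X)<e_F(X)$, and $e_{F'}(X')\le e_F(X')+2$ for every $X'\supseteq X$.
\end{lemma}

\begin{proof}
Reversing all arcs if necessary, we may assume that $F$ has more than $4|X|/(d+2)$ terminal vertices in $X$. Let $\mathcal C$ be the $X$-class of $F$. For $X'\supseteq X$, the number $e_{F_1}(X')$ is the same for all $F_1\in\mathcal C$.

Let $Y$ consist of $X$ and all vertices adjacent in $F$ to a vertex of $X$. Then $|Y|\le3|X|$. An $X$-shift exchanges two arcs that have the same head and have their tails in $X$. Hence every member of $\mathcal C$ defines the same set $Y$.

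Suppose first that $\mathcal C$ is not closed. Then some member has a terminal vertex $u\in X$ with an arc $uv$ that is joining, or that gives a shift whose new terminal vertex is outside $X$. Adding the arc, or performing the shift, produces the required $F'$.

Now suppose that $\mathcal C$ is closed. If $Y$ contained all out-neighbors of $R$, then Lemma \ref{count} with $x\equiv1/d$ would give $q\le(|X|+|Y|)/(d+2)\le4|X|/(d+2)$, which is false. So some $F_1\in\mathcal C$ has a terminal vertex $u\in X$ with an arc $uv$ such that $v\notin Y$. This arc does not give an $X$-shift, so it is backward. Let $v^+$ be the successor of $v$ in $F_1$, and let $v^-$ be its predecessor if there is one. None of $v^-,v,v^+$ is in $X$.

Obtain $F'$ from $F_1$ by deleting the arcs incident with $v$ and adding $uv$. Then $u$ is no longer terminal. The only new terminal vertices are $v$ and $v^-$, and the only new initial vertex is $v^+$. Both inequalities follow.
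\end{proof}

\begin{lemma}\label{prefix}
For every ordering $v_1,\ldots,v_n$ of $V$ there is a linear forest $F$ such that $e_F(\{v_1,\ldots,v_t\})\le 80t/(d+2)$ for all $t$.
\end{lemma}

\begin{proof}
For $0\le j\le\lfloor\log_2n\rfloor$, let $X_j$ consist of the first $\lfloor n/2^j\rfloor$ vertices, and put $b_j=8|X_j|/(d+2)$. Start with any linear forest and proceed in stages $j=0,1,\ldots$. In stage $j$, apply Lemma \ref{push} with $X=X_j$ until $e_F(X_j)\le b_j$.

At the start of stage $j\ge1$ we have $e_F(X_j)\le e_F(X_{j-1})\le b_{j-1}$. So this stage uses the lemma at most $b_{j-1}$ times, and it increases $e_F(X_i)$ by at most $2b_{j-1}$ for each $i<j$. Since $b_{j+1}\le b_j/2$, the final forest satisfies
$$e_F(X_i)\le b_i+2\sum_{j\ge i}b_j\le5b_i$$
for every $i$. Given $t\ge1$, take the largest $i$ with $|X_i|\ge t$. Then $|X_i|<2t$, and the bound follows.
\end{proof}

\begin{theorem}\label{distribution}
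There is a probability distribution on the linear forests $F$ of $D$ such that $\mathbb E\,e_F(v)\le 80/(d+2)$ for every vertex $v$.
\end{theorem}

\begin{proof}
Let $c:V\to[0,1]$ have sum $1$. Order the vertices so that $c(v_1)\ge\cdots\ge c(v_n)$. Then $c$ is a nonnegative combination of the indicator functions of the sets $\{v_1,\ldots,v_t\}$. Hence the forest of Lemma \ref{prefix} satisfies $\sum_v c(v)e_F(v)\le80/(d+2)$. As such a forest exists for every $c$, the minimax theorem for finite zero-sum games gives the distribution.
\end{proof}

\begin{theorem}\label{lathm}
If all in- and out-degrees of a digraph $D$ of order $n$ are at most $\Delta$, then
$$\la(D)\le\Delta+2\log_2n+O(\log(\Delta+1))=\Delta+O(\log n).$$
\end{theorem}

\begin{proof}
We construct spanning subdigraphs $D=D_\Delta,D_{\Delta-1},\ldots,D_0$ such that all in- and out-degrees of $D_d$ are at most $d$.

Given $D_d$ with $d\ge1$, first extend it to a $d$-regular digraph $\hat D_d$. This can be done by adding links, because the total shortfall of the out-degrees equals that of the in-degrees. Choose a random linear forest $F_d$ of $\hat D_d$ according to Theorem \ref{distribution}. Then let each terminal vertex of $F_d$ {\em mark} one of the $d$ arcs of $\hat D_d$ leaving it, and let each initial vertex mark one of the $d$ arcs entering it. These choices are uniform and independent. Obtain $D_{d-1}$ from $D_d$ by deleting all arcs that lie in $F_d$ or are marked.

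Every vertex of $\hat D_d$ is the tail of an arc that is marked or lies in $F_d$, and is also the head of such an arc. So $D_{d-1}$ satisfies the degree bound. Since $D_0$ has no arcs, each arc of $D$ lies in some $F_d$ or is marked in some round. The arcs of $D$ in any one $F_d$ form a linear forest of $D$. It remains to cover the marked arcs.

Fix $v\in V(D)$, and let $Z_d(v)$ be the number of arcs incident with $v$ that are marked in round $d$. Condition on the earlier rounds. We have $Z_d(v)\le e_{F_d}(v)+M$, where $M$ counts the marks that other vertices place on arcs incident with $v$. Given $F_d$, the variable $M$ is a sum of at most $2d$ independent indicators, each of mean $1/d$. Let $\mu\le2$ be its conditional mean. Then $\mathbb E[2^M\mid F_d]\le \exp(\mu)$, and Theorem \ref{distribution} gives $\mathbb E\mu\le160/(d+2)$.

The variable $y=e_{F_d}(v)+\mu$ lies in $[0,4]$, where $\exp(y)\le1+14y$, and its mean is at most $240/(d+2)$. With $C=14\cdot240$, we get
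$$\mathbb E\,2^{Z_d(v)}\le\mathbb E\exp(y)\le1+\frac{C}{d+2}.$$
This holds whatever happened in the earlier rounds. Hence $Z(v)=\sum_dZ_d(v)$ satisfies
$$\mathbb E\,2^{Z(v)}\le\prod_{d=1}^{\Delta}\Big(1+\frac{C}{d+2}\Big)\le(\Delta+1)^C.$$
Summing over $v$, we see that in some outcome $Z(v)\le K$ for all $v\in V(D)$, where $K=\log_2n+C\log_2(\Delta+1)$. In that outcome a greedy coloring partitions the marked arcs of $D$ into at most $2K$ sets of pairwise vertex-disjoint arcs. Each of these sets is a linear forest, so $\la(D)\le\Delta+2K$.
\end{proof}

\section{Related Problems}\label{relsec}

A strongly connected digraph of order $n\ge2$ has a spanning strong subdigraph with at most $2n-2$ arcs, and it has one with $n$ arcs exactly when it is hamiltonian. Bang-Jensen and Yeo \cite{BY} studied the problem parameterized below $2n-2$. For regular digraphs the optimum is always close to the other extreme.

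\begin{corollary}
Every connected $d$-regular digraph with $d\ge1$ has a spanning strong subdigraph with at most $n+12n/(d+1)$ arcs.
\end{corollary}

\begin{proof}
Let $F$ be a linear forest with $p\le2n/(d+2)$ paths. Apply Lemma \ref{extend} to $D$ and to its converse, with the same root. The union of the resulting out-branching and in-branching is strongly connected, and it has at most $(n-p)+2p+10n/(d+1)$ arcs.
\end{proof}

The error term has the right order. In the digraph of Proposition \ref{lower}, a spanning strong subdigraph contains every arc leaving a vertex of the original cycle, so it has at least $n+(d-1)n/d^2$ arcs.

Our results also apply to undirected graphs.

\begin{corollary}
A graph with $m$ edges and maximum degree $\Delta$ has a linear forest with at least $2m/(\Delta+2)$ edges. In particular, a $d$-regular graph of order $n$ can be partitioned into at most $2n/(d+2)$ paths.
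\end{corollary}

\begin{proof}
Replace each edge by two opposite arcs and apply Theorem \ref{pcthm}.
\end{proof}

For even $\Delta$, the number $2m/(\Delta+2)$ is exactly the average size of a linear forest in the decomposition predicted by the linear arboricity conjecture. Moreover, every graph has an orientation with all in- and out-degrees at most $\lceil\Delta/2\rceil$. Thus Theorem \ref{lathm} contains the bound $\Delta/2+O(\log n)$ of \cite{CLA}.

\section{Further Research}\label{ressec}

The main question left open is whether $1+2\delta$ can be replaced by $1+\delta$ in Theorem \ref{rounding}. This would give $\pc(D)\le n/(d+1)$ for all $d$-regular digraphs, and hence the conjecture of Magnant and Martin. The factor $2$ arises in the Counting Lemma because a vertex may be charged once when it leaves $R$ and again when it leaves $W$.

The classes used in our proofs may be exponentially large. Can a linear forest with $O(n/d)$ paths in a $d$-regular digraph be found in polynomial time? Lemma \ref{extend} needs only a minimum cost out-branching, so this would also give a polynomial time construction of an out-branching with $O(n/d)$ leaves. Finally, we do not know whether the error term in Theorem \ref{lathm} can be reduced to $O(\log\Delta)$, or whether every $d$-regular digraph has a cycle factor with $O(n/d)$ cycles.

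\begin{thebibliography}{99}

\bibitem{AEH} J. Akiyama, G. Exoo and F. Harary, Covering and packing in graphs III: Cyclic and acyclic invariants. {\em Math. Slovaca} 30 (1980), 405--417.

\bibitem{Alon} N. Alon, The linear arboricity of graphs. {\em Israel J. Math.} 62 (1988), 311--325.

\bibitem{AS} N. Alon and J. H. Spencer, {\em The Probabilistic Method}. Wiley, 1992.

\bibitem{BG} J. Bang-Jensen and G. Gutin, {\em Digraphs: Theory, Algorithms and Applications}. Springer, 2000.

\bibitem{BY} J. Bang-Jensen and A. Yeo, The minimum spanning strong subdigraph problem is fixed parameter tractable. {\em Discrete Appl. Math.} 156 (2008), 2924--2929.

\bibitem{CCF} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, Cycle-factors of regular graphs. arXiv preprint, 2025.

\bibitem{CLA} M. Christoph, N. Dragani\'c, A. Gir\~ao, E. Hurley, L. Michel and A. M\"uyesser, New bounds for linear arboricity and related problems. arXiv preprint, 2025.

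\bibitem{Cohen} N. Cohen, F. V. Fomin, G. Gutin, E. J. Kim, S. Saurabh and A. Yeo, Algorithm for finding $k$-vertex out-trees and its application to $k$-internal out-branching problem. {\em J. Comput. System Sci.} 76 (2010), 650--662.

\bibitem{FF} U. Feige and E. Fuchs, On the path partition number of 6-regular graphs. {\em J. Graph Theory} 101 (2022), 345--378.

\bibitem{FRS} U. Feige, R. Ravi and M. Singh, Short tours through large linear forests. In {\em Proc. IPCO 2014}, 273--284.

\bibitem{Fulkerson} D. R. Fulkerson, Packing rooted directed cuts in a weighted directed graph. {\em Math. Programming} 6 (1974), 1--13.

\bibitem{GM} T. Gallai and A. N. Milgram, Verallgemeinerung eines graphentheoretischen Satzes von R\'edei. {\em Acta Sci. Math. (Szeged)} 21 (1960), 181--186.

\bibitem{GL} V. Gruslys and S. Letzter, Cycle partitions of regular graphs. {\em Combin. Probab. Comput.} 30 (2021), 526--549.

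\bibitem{GRK} G. Gutin, I. Razgon and E. J. Kim, Minimum leaf out-branching and related problems. {\em Theoret. Comput. Sci.} 410 (2009), 4571--4579.

\bibitem{HLBS} W. He, H. Li, Y. Bai and Q. Sun, Linear arboricity of regular digraphs. {\em Acta Math. Sin. (Engl. Ser.)} 33 (2017), 501--508.

\bibitem{LP} R. Lang and L. Postle, An improved bound for the linear arboricity conjecture. {\em Combinatorica} 43 (2023), 547--569.

\bibitem{LV} M. Las Vergnas, Sur une propri\'et\'e des arbres maximaux dans un graphe. {\em C. R. Acad. Sci. Paris S\'er. A} 272 (1971), 1297--1300.

\bibitem{LPY} A. Lo, V. Patel and M. A. Y{\i}ld{\i}z, Cycle partitions in dense regular digraphs and oriented graphs. {\em Forum Math. Sigma} 13 (2025).

\bibitem{MM} C. Magnant and D. M. Martin, A note on the path cover number of regular graphs. {\em Australas. J. Combin.} 43 (2009), 211--217.

\bibitem{NP} A. Nakayama and B. P\'eroche, Linear arboricity of digraphs. {\em Networks} 17 (1987), 39--53.

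\bibitem{SC} Y. Shi and P. Chen, The list linear arboricity of digraphs. arXiv preprint, 2025.

\end{thebibliography}

\end{document}
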